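# A short proof of degenerate integrability for the Poisson–Lie spin Sutherland models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér proved that free motion on the Heisenberg double of a compact simple Lie group reduces, under conjugation, to a degenerate integrable system. We give a short proof that starts from the definition of the Poisson bracket. It rests on one formula for the Hamiltonian vector field of an invariant function, modulo orbit directions. It uses no Poisson–Lie actions, moment maps, reduction theorems or action variables. The same formula proves Fehér's conjecture that the reduced system is integrable on every symplectic leaf, including the leaves in singular strata.

## 1. Introduction

### 1.1. The system

Let $G$ be a compact, connected, simply connected Lie group with simple Lie algebra $\mathfrak g$, rank $r$ and centre $Z$. Let $D$ be its complexification, viewed as a real Lie group with Lie algebra $\mathfrak d=\mathfrak g\oplus i\mathfrak g$. We use matrix notation. The anti-involution $\dagger$ is $-1$ on $\mathfrak g$ and $+1$ on $i\mathfrak g$. Put $P=\exp(i\mathfrak g)$.

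Let $\langle\,,\rangle$ be the imaginary part of the complex Killing form. In the Iwasawa decomposition $D=BG$, $\mathfrak d=\mathfrak g\oplus\mathfrak b$, both summands are *Lagrangian*: each is its own orthogonal complement. Write $Y=Y_{\mathfrak g}+Y_{\mathfrak b}$ and $\rho Y=\frac12(Y_{\mathfrak g}-Y_{\mathfrak b})$. The *Heisenberg double* [STS] is $D$ with the Poisson bracket

$$
\{F,H\}=\langle\nabla F,\rho\nabla H\rangle+\langle\nabla'F,\rho\nabla'H\rangle , \tag{1}
$$

where $\frac{d}{dt}\big|_{0}F(e^{tY}Ke^{tY'})=\langle\nabla F,Y\rangle+\langle\nabla'F,Y'\rangle$. Hamiltonian vector fields are defined by $dF(V_H)=\{F,H\}$.

As in [F1], we identify $D$ with $M=G\times P$ by

$$
K\mapsto(g,L),\qquad K\in Bg^{-1},\qquad L=(K^\dagger K)^{-1}.
$$

The group $G$ acts on $P$, $M$ and $P\times P$ by simultaneous conjugation, and subscripts denote stabilisers. We call $L\in P$ *regular* if $G_L$ is a maximal torus. The map

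$$
\Psi:M\to P\times P,\qquad \Psi(g,L)=(\tilde L,L),\qquad \tilde L=g^{-1}Lg,
$$

is equivariant. The Hamiltonians and the constants of motion are

$$
\mathcal H=\{\phi(L):\phi\in C^\infty(P)^G\}\ \subset\ \mathcal F=\{f\circ\Psi:f\in C^\infty(P\times P)^G\}.
$$

Finally, put

$$
M_*=\{x\in M:G_x=Z\},\qquad M_{**}=\{x=(g,L):L\text{ regular},\ G_{\Psi(x)}=Z\}.
$$

Both sets are open, because the set where the compact group $G/Z$ acts freely is open in any manifold. Equivariance gives $M_{**}\subset M_*$. The quotient $M_*/G$ is a manifold of dimension $\dim G$.

### 1.2. Results

Consider the following conditions on rings of functions $\mathcal H\subset\mathcal F$ on a Poisson manifold $Q$.

- **(I1)** Both rings are Poisson subalgebras, $\{\mathcal F,\mathcal H\}=0$, and the Hamiltonian flows of $\mathcal H$ are complete.
- **(I2)** On a dense open set, the differentials of $\mathcal H$ span a space of dimension $k$, so do their Hamiltonian vectors, and the differentials of $\mathcal F$ span a space of dimension $\dim Q-k$.
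- **(I3)** The Poisson tensor attains its maximal rank $2m$ on a dense open set, and $k<m$.

Together they define a *degenerate integrable system of rank $k$* [F1, §2.2]. If (I1) and (I2) hold on a symplectic manifold of dimension $2k$, then $\mathcal H$ is Liouville integrable.

**Theorem A** (Fehér). *Let $r>1$. The set $M_{**}$ is dense in $M$, and $(\mathcal H,\mathcal F)$ descends to a degenerate integrable system of rank $r$ on each of the following:*

*(a) the manifold $M_*/G$ of principal orbits;*

*(b) its open subset $M_{**}/G$, where (I2) holds at every point;*

*(c) every symplectic leaf of codimension $r$ in $M_{**}/G$.*

Part (a) is the principal result of [F1], Theorem 4.9. Parts (b) and (c) are Theorem 4.6 and Corollary 4.7 there. Those two are stated with a slightly larger ring than $\mathcal F$, which we also treat, at the end of Section 3.

Our method also proves the conjecture in [F1, Remark 4.10].

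**Theorem B.** *Let $r\ge1$. On every symplectic leaf $S$ of the full quotient $M/G$, the restrictions of $\mathcal H$ and $\mathcal F$ satisfy (I1) and (I2) for some $k$ with $0\le 2k\le\dim S$. Thus the system on $S$ is degenerate integrable or Liouville integrable.*

### 1.3. Earlier work and what is new

Reshetikhin [R] established degenerate integrability of spin Calogero–Moser systems on generic leaves. Zung [Z] and Jovanović [J] give general results on integrability under reduction by Hamiltonian actions, using the ring of all first integrals. Fehér treated the principal stratum of $T^*G/G$ in [F2] and proved Theorem A in [F1].

Fehér and Fairon [FF] later gave a second approach, which covers many other systems. They construct action variables and analyse the principal stabiliser of the resulting torus action combined with $G$. This gives integrability on all leaves of a dense open set. Their definition takes the full commutant of $\mathcal H$ as the constants of motion, whereas Theorem A concerns the explicit ring $\mathcal F$. Singular strata have been studied for $T^*\mathrm{SU}(3)$ in [CJRX], and for $T^*\mathrm{SU}(n)$, over a dense open set of spectra, in [MZ].

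The new ingredient here is Proposition 2. The table shows what our proof of Theorem A replaces.

| Task | In [F1] | Here |
|---|---|---|
| Invariant functions and $\mathcal F$ are Poisson algebras | Poisson–Lie moment maps, two Poisson actions, and their orbit equivalence with conjugation | Substitution in one formula |
| Counting constants of motion | Three auxiliary Poisson manifolds and a comparison of two function rings | The kernel of $d\Psi$ |
| Density of $M_{**}$ | The principal orbit theorem and two maximal tori meeting in $Z$ | Nonvanishing of root components |
| Rank of the reduced bracket | Poisson–Lie symplectic reduction | Setting the same formula equal to zero |

The proof takes no lemma from [F1] or [FF]. Apart from the Jacobi identity for (1), it uses only textbook facts about Lie groups and compact group actions [DK]. To my knowledge, Proposition 2 and Theorem B are new.

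The map $\Psi$, the set $M_{**}$ and the injectivity argument in Step 2 below come from [F1], which builds on [R]. The idea of studying Poisson–Lie symmetry on $P\cong D/G$, without fixing a complement to $\mathfrak g$, goes back to Alekseev [A] and to Alekseev and Kosmann-Schwarzbach [AK].

## 2. The Hamiltonian vector field of an invariant function

We begin with a standard fact.

**Lemma 1.** *Let $p$ be a point of a $G$-manifold. The differentials at $p$ of smooth invariant functions are exactly the $G_p$-fixed covectors that vanish on $T_p(Gp)$.*

*Proof.* One inclusion is clear. Conversely, such a covector extends to an invariant section $\sigma$ of the conormal bundle of the compact submanifold $Gp$. Using a tubular neighbourhood and a cutoff, choose a smooth function whose differential along $Gp$ is $\sigma$. Average it over $G$. ∎

The group $D$ acts transitively on $P$ by $L\mapsto KLK^\dagger$, extending the action of $G$. For $Y\in\mathfrak d$, put

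$$
Y\cdot L=YL+LY^\dagger,\qquad \mathfrak s_L=\{Y\in\mathfrak d:Y\cdot L=0\}.
$$

Then

$$
\mathfrak s_e=\mathfrak g,\qquad \mathfrak s_{KLK^\dagger}=K\mathfrak s_LK^{-1},\qquad \mathfrak s_L\cap\mathfrak g=\mathfrak g_L. \tag{2}
$$

So every $\mathfrak s_L$ is Lagrangian. We may therefore identify $T_L^*P$ with $\mathfrak s_L$, equivariantly, by $u(Y\cdot L)=\langle u,Y\rangle$.

Fix $x=(g,L)\in M$. We say that $(a,u)\in\mathfrak d\times\mathfrak s_L$ *represents* the covector

$$
(Xg,\,Y\cdot L)\mapsto\langle a,X\rangle+\langle u,Y\rangle\qquad(X\in\mathfrak g,\ Y\in\mathfrak d).
$$

Every covector at $x$ has such a representative. The element $u$ is unique, and $a$ is unique modulo $\mathfrak g$.

The tangent space $O_x$ to the orbit consists of the vectors $W_x=(Wg-gW,\,W\cdot L)$ with $W\in\mathfrak g$. Hence the covector vanishes on $O_x$ if and only if

$$
a+u-g^{-1}ag\in\mathfrak g. \tag{3}
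$$

In that case

$$
\boxed{\,v(a,u)=\big(g(a+u)-ag,\ -a\cdot L\big)\,} \tag{4}
$$

is a tangent vector at $x$, and

$$
v(a+W,u)=v(a,u)-W_x\qquad(W\in\mathfrak g). \tag{5}
$$

**Proposition 2.** *Let $H$ be a smooth invariant function on an invariant neighbourhood of $x$. If $(a,u)$ represents $dH_x$, then $V_H(x)\equiv v(a,u)$ modulo $O_x$.*

*Proof.* By (5), it suffices to check one representative. Let $K=bg^{-1}$, with $b\in B$, correspond to $x$. The curve $Ke^{-tY}=b\,e^{-tg^{-1}Yg}g^{-1}$ has, in $M$, the initial velocity

$$
\big(g\,(g^{-1}Yg)_{\mathfrak g},\ Y\cdot L\big). \tag{6}
$$

Take the representative $(c,u)$ of $dH_x$ with $g^{-1}cg\in\mathfrak b$, and put $\zeta=c+u$. Since $\mathfrak b$ is isotropic, $dH_x$ takes the value $\langle\zeta,Y\rangle$ on (6). Thus $\nabla'H=-\zeta$. From (1) and $(\nabla H)K=K\nabla'H$ we obtain

$$
V_H=(\nabla H)_{\mathfrak g}K+K\zeta_{\mathfrak b}=-(\nabla H)_{\mathfrak b}K-K\zeta_{\mathfrak g}.
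$$

Left multiplication of $K$ by $G$ does not change $L$, and left multiplication by $B$ does not change $g$. So, by (6), the two expressions give

$$
V_H(x)=(\zeta_{\mathfrak g}\,g,\ -\zeta_{\mathfrak b}\cdot L).
$$

Condition (3) for $(c,u)$ says that $\zeta_{\mathfrak b}=g^{-1}cg$. Now take $a=c-\zeta_{\mathfrak g}$, so that $a+u=\zeta_{\mathfrak b}$. Then $a\cdot L=\zeta_{\mathfrak b}\cdot L$ and $g(a+u)-ag=(c-a)g=\zeta_{\mathfrak g}\,g$. Hence $v(a,u)=V_H(x)$. ∎

For invariant $F$ and $H$ we get $\{F,H\}(x)=dF(v(a,u))$. Formula (4) commutes with conjugation by $G$, so $\{F,H\}$ is again invariant. This gives the reduced Poisson structure on $M_*/G$. The reduced Hamiltonian vector of $H$ at $[x]$ is the class of $v(a,u)$ in $T_xM/O_x$.

## 3. Proof of Theorem A

Differentiating $\Psi$ gives

$$
d\Psi(Xg,\,Y\cdot L)=\big((g^{-1}(Y-X)g)\cdot\tilde L,\ Y\cdot L\big). \tag{7}
$$

In particular,

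$$
A_x:=\ker d\Psi_x=\{(Xg,0):X\in\mathfrak g_L\}. \tag{8}
$$

### Step 1. Condition (I1)

Let $H=\phi(L)\in\mathcal H$ and $u=d\phi_L\in\mathfrak s_L$. Invariance gives $u\in\mathfrak g^\perp=\mathfrak g$, so $u\in\mathfrak g_L$. The pair $(-u,u)$ represents $dH_x$, and

$$
v(-u,u)=(ug,0). \tag{9}
$$

This vector field has the complete flow $(g,L)\mapsto(e^{t\,d\phi_L}g,L)$. The flow commutes with $G$ and preserves $\Psi$, so it preserves $M_*$ and $M_{**}$. Hence the reduced flows are complete on both quotients and on their leaves. Also $\{\mathcal F,\mathcal H\}=0$, and in particular $\mathcal H$ is abelian.

For $h\in C^\infty(P\times P)^G$, let $h_1,h_2:P\times P\to\mathfrak d$ be its two partial differentials. They are smooth and equivariant. By (7), $d(h\circ\Psi)_x$ is represented by

$$
a=-gh_1g^{-1}\in\mathfrak s_L,\qquad u=h_2-a,
$$

with $h_1,h_2$ evaluated at $\Psi(x)$. So $v(a,u)=(g(h_1+h_2),0)$. For a second invariant function $f$, (7) now gives

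$$
\{f\circ\Psi,h\circ\Psi\}=-\langle f_1,h_1+h_2\rangle\circ\Psi. \tag{10}
$$

The right side belongs to $\mathcal F$. This proves (I1).

### Step 2. The dimensions in (I2), at every point of $M_{**}/G$

Let $x\in M_{**}$, and let $\bar A$ be the image of $A_x$ in $T_xM/O_x$. Since $G_{\Psi(x)}$ is finite, $d\Psi$ is injective on $O_x$. So $A_x\cap O_x=0$ and $\dim\bar A=r$.

The torus $G_L$ fixes $\mathfrak g_L$ pointwise. By Lemma 1, the differentials $d\phi_L$ therefore fill $\mathfrak g_L$. So the differentials of $\mathcal H$ span a space of dimension $r$, and by (9) their reduced Hamiltonian vectors fill $\bar A$.

The group $G_{\Psi(x)}=Z$ acts trivially on $P\times P$. By Lemma 1, a vector $w\in T_xM$ is killed by all differentials of $\mathcal F$ exactly when $d\Psi(w)$ is tangent to the orbit of $\Psi(x)$. By equivariance, this means $w\in A_x+O_x$. So on the quotient,

$$
\bigcap_{F\in\mathcal F}\ker dF_{[x]}=\bar A. \tag{11}
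$$

Thus the differentials of $\mathcal F$ span a subspace of codimension $r$.

The space $\bar A$ consists of Hamiltonian vectors, so it is tangent to the symplectic leaf through $[x]$. Hence (11), and with it (I2), also holds on that leaf.

### Step 3. Density of $M_{**}$

Fix a regular $L=e^{iX}$, and put $T=G_L$. For each root $\alpha$ of $T$, the component of $g^{-1}Xg$ in the root space of $\alpha$ is a real-analytic function of $g\in G$. It is not identically zero, because the adjoint orbit of $X$ spans a nonzero ideal, which is all of $\mathfrak g$.

So for a dense set of $g$, none of these components vanishes. For such $g$, an element of $T$ that fixes $g^{-1}Xg$ acts trivially on every root space, and is therefore central. This says that $(g,L)\in M_{**}$. Regular elements are dense in $P$, so $M_{**}$ is dense in $M$. With Step 2, this proves (I2) in all three cases.

### Step 4. Condition (I3)

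Let $x\in M_*$. By Proposition 2 and (5), a covector at $[x]$ lies in the kernel of the reduced Poisson tensor if and only if it has a representative with $v(a,u)=0$. That representative is unique, because $W\mapsto W_x$ is injective.

By (4), the equation $v(a,u)=0$ means

$$
a\in\mathfrak s_L,\qquad u=g^{-1}ag-a.
$$

Then (3) is automatic, and the requirement $u\in\mathfrak s_L$ becomes $g^{-1}ag\in\mathfrak s_L$. So $a\mapsto g^{-1}ag$ identifies the kernel with $\mathfrak s_{\tilde L}\cap\mathfrak s_L$. Conjugating by $L^{-1/2}$ and using (2), we find

$$
\text{corank at }[x]=\dim\mathfrak g_R,\qquad R=L^{-1/2}\tilde LL^{-1/2}\in P. \tag{12}
$$

The corank is thus at least $r$, with equality exactly when $R$ is regular. Regularity of $R$ is the nonvanishing of a real-analytic function on the connected manifold $M$, namely the coefficient of $t^r$ in $\det_{\mathfrak g}(t-\operatorname{ad}(i\log R))$.

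This function is not identically zero. Take $L=e^{iX}$ with $X$ in an open Weyl chamber $C$, and let $g$ represent the longest Weyl group element. Then $g^{-1}Xg-X\in-C$, so $R=\exp i(g^{-1}Xg-X)$ is regular.

Hence the maximal rank is $2m=\dim G-r$, and it is attained on a dense open set. This is also the dimension of the leaves in (c). It equals the number of roots, which exceeds $2r$: an irreducible root system of rank $r>1$ has a positive root that is not simple. This proves (I3), and Theorem A. ∎

**The larger ring in (b) and (c).** In [F1] these two parts use the ring $\mathcal F^\sharp$ of functions $f\circ\Psi$, where $f$ is smooth and invariant only on $\Psi(M_{**})$. This set is an embedded submanifold of $P\times P$: it is open in the preimage of the diagonal under the quotient submersion $P^{\rm reg}\times P^{\rm reg}\to C\times C$. Near any given orbit, such an $f$ agrees with an element of $C^\infty(P\times P)^G$, obtained by extending, cutting off and averaging. So $\mathcal F^\sharp$ has the same differentials as $\mathcal F$ at each point, commutes with $\mathcal H$, and is closed under the bracket by (10). Therefore (b) and (c) hold for $\mathcal F^\sharp$ too.

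## 4. Every symplectic leaf

This section is not needed for Theorem A. It uses two standard consequences of the slice theorem for a $G$-manifold $Q$ [DK, Chapter 2].

- **(S1)** The stabilisers of points near $p$ are conjugate to subgroups of $G_p$.
- **(S2)** The points of a given orbit type form a submanifold, which submerses onto its quotient. The components of these quotients are the *strata* of $Q/G$. The tangent space to the stratum at $[p]$ is the $G_p$-fixed part of $T_pQ/T_p(Gp)$.

Lemma 1 and (S2) give a third fact.

- **(S3)** The differentials of invariant functions span every cotangent space of every stratum.

For $H\in C^\infty(M)^G$, choosing $a\in i\mathfrak g$ in (4) defines a smooth invariant vector field $v_H$. Its flow preserves stabilisers, so it descends to every stratum. By antisymmetry, the restriction of $\{F,H\}=dF(v_H)$ to a stratum depends only on the restrictions of $dF$ and $dH$. With (S3), this makes each stratum a Poisson manifold. The symplectic leaves of $M/G$ are the leaves of its strata.

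**Proof of Theorem B.** Let $S$ be a leaf. Step 1 applies on all of $M$ and gives (I1) on $S$. For $y\in S$, let $N_{\mathcal F}$ and $N_{\mathcal H}$ be the common kernels in $T_yS$ of the differentials of $\mathcal F$ and $\mathcal H$. The symplectic orthogonal $N_{\mathcal H}^{\omega}$ is the span of the Hamiltonian vectors of $\mathcal H$. By (I1), it is isotropic and contained in $N_{\mathcal F}$. It remains to show that, on a dense open set, it equals $N_{\mathcal F}$ and has constant dimension.

*Equality.* Let $U\subset S$ be the open set where the orbit types of $L\in P$ and of $\Psi(x)\in P\times P$ are locally constant along $S$. This set is dense. Indeed, for either map, choose in a given open subset of $S$ a point whose image has a stabiliser of least dimension and, subject to that, with fewest components. By (S1), the orbit type is constant near that point.

Let $y=[x]\in U$. Take any vectors in $N_{\mathcal F}$ and $N_{\mathcal H}$, and write them as the Hamiltonian vectors of invariant functions $E$ and $E'$, respectively.

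The image under $\Psi$ of the integral curve of $v_E$ through $x$ stays in one orbit type for small times. Its initial velocity is killed by all invariant functions, so by (S3) it is tangent to the orbit. Hence, by (8),

$$
v_E(x)\equiv(Xg,0)\pmod{O_x}\qquad\text{for some }X\in\mathfrak g_L\subset\mathfrak s_L .
$$

The same argument for the map $x\mapsto L$ shows that the second component of $v_{E'}(x)$ is tangent to the orbit of $L$. By (4) and (5), $dE'_x$ then has a representative $(a,u)$ with $a\in\mathfrak s_L$. Since $\mathfrak s_L$ is isotropic,

$$
\{E',E\}(x)=\langle a,X\rangle=0 .
$$

Thus $N_{\mathcal F}\subset N_{\mathcal H}^{\omega}$, and equality holds on $U$.

*Constant dimension.* Realise $D$ as a matrix group. At each point of $M$ or $P$, the invariant real polynomials in the matrix entries have the same differentials as the smooth invariant functions. To see this, approximate in $C^1$ near the compact orbit, average, and note that a dense subspace of a finite-dimensional space is the whole space.

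For a polynomial $E$, the field $v_E$ is real analytic. So each point $[x]$ of $S$ has a chart

$$
(t_1,\dots,t_d)\mapsto[\Phi^1_{t_1}\circ\dots\circ\Phi^d_{t_d}(x)],\qquad d=\dim S,
$$

built from the flows of such fields. In these charts, every invariant analytic function on $M$ is analytic.

Now $\dim N_{\mathcal H}^{\omega}$ is the rank of the matrix $(\{E,\phi(L)\}(x))$, where $E$ and $\phi$ run through the invariant polynomials on $M$ and $P$. Let $k$ be its maximum on $S$. If $k=0$, the rank is constant. Otherwise choose a $k\times k$ minor that is not identically zero on $S$. This minor is an invariant analytic function, and $S$ is connected, so it is nonzero on a dense open subset of $S$. Intersecting that subset with $U$ proves (I2). Isotropy gives $2k\le\dim S$. ∎

## References

[A] A. Yu. Alekseev, *On Poisson actions of compact Lie groups on symplectic manifolds*, J. Differential Geom. 45 (1997), 241–256.

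[AK] A. Alekseev and Y. Kosmann-Schwarzbach, *Manin pairs and moment maps*, J. Differential Geom. 56 (2000), 133–165.

[CJRX] Z. Chen, K. Jiang, N. Reshetikhin and H. Xiao, *Superintegrability of stratified symplectic spaces*, arXiv:2609.01953.

[DK] J. J. Duistermaat and J. A. C. Kolk, *Lie Groups*, Springer, 2000.

[F1] L. Fehér, *Poisson–Lie analogues of spin Sutherland models revisited*, arXiv:2402.02990.

[F2] L. Fehér, *Notes on the degenerate integrability of reduced systems obtained from the master systems of free motion on cotangent bundles of compact Lie groups*, arXiv:2309.16245.

[FF] L. Fehér and M. Fairon, *Integrable systems from Poisson reductions of generalized Hamiltonian torus actions*, arXiv:2507.12051.

[J] B. Jovanović, *Symmetries and integrability*, arXiv:0812.4398.

[MZ] G. Ma and J. Zhang, *Stratified superintegrability of spin Calogero–Moser–Sutherland systems*, arXiv:2611.01002.

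[R] N. Reshetikhin, *Degenerate integrability of spin Calogero–Moser systems and the duality with the spin Ruijsenaars systems*, Lett. Math. Phys. 63 (2003), 55–71.

[STS] M. A. Semenov-Tian-Shansky, *Dressing transformations and Poisson group actions*, Publ. RIMS 21 (1985), 1237–1260.

[Z] N. T. Zung, *Torus actions and integrable systems*, arXiv:math/0407455.
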